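\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[The Sorgenfrey valuation is central]{The Sorgenfrey valuation is central (with a sharp Fubini theorem for dcpos)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A valuation on a dcpo is central if it satisfies Fubini's theorem against every other valuation. We consider images of Lebesgue measure under maps which are right continuous up to a given $\sigma$-ideal of null sets. All such images are central if and only if every planar set of positive measure contains a rectangle with one side of positive measure and the other side outside the ideal. In particular the Sorgenfrey valuation, proposed by Goubault-Larrecq and Jia as a source of counterexamples, is central, and central valuations need not be point-continuous.
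\end{abstract}

\maketitle

\section{Introduction}

In the model of Jones and Plotkin \cite{JP}, a probabilistic computation with values in a directed complete poset (dcpo) $D$ is a valuation $\nu$ on the Scott open subsets of $D$.

Let $\mu$ be a valuation on a second dcpo $P$. The two computations can be run in either order precisely when
\begin{equation}\label{fub}
\int_P\nu(W_x)\,d\mu(x)=\int_D\mu(W^y)\,d\nu(y)
\end{equation}
for each Scott open $W\subset P\times D$, where $W_x\subset D$ and $W^y\subset P$ are the sections of $W$. The valuation $\nu$ is \textbf{central} \cite{JMZ} if this holds for all $P$ and $\mu$. Central valuations form a commutative submonad $\mathcal Z$ of the monad $\mathcal V$ of all valuations.

The question whether \eqref{fub} always holds dates from 1989, and a negative answer has just appeared \cite{Neg}. It remains to decide which valuations are central. Equation \eqref{fub} holds if $W$ is open in the product topology \cite{Jones}, and Xu \cite{Xu} has recently found classes of dcpos for which this is automatic. Centrality is known for Heckmann's point-continuous valuations \cite{Heck,JLMZ}, which form a monad $\mathcal P\subset\mathcal Z$, and for continuous images of valuations on core-compact spaces \cite{JMZ}.

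Goubault-Larrecq and Jia \cite{GJ} constructed the first valuation on a dcpo which is not point-continuous. It is the image $\overline\lambda$ of Lebesgue measure in the Smyth powerdomain of the Sorgenfrey line, and the Sorgenfrey line is not core-compact. They suggested that $\overline\lambda$ might lead to a counterexample to \eqref{fub}. We prove that $\overline\lambda$ satisfies \eqref{fub} against every valuation (Theorem \ref{main}).

Jia, Mislove and Zamdzhiev \cite{JMZ} left open whether the continuous images of Lebesgue measure on $[0,1]$ belong to $\mathcal P$. A short example shows they need not (Remark \ref{easy}). Hence $\mathcal P\neq\mathcal Z$, which to our knowledge was not known.

The result on $\overline\lambda$ is one case of an exact criterion. Refine the Sorgenfrey topology by making the members of a $\sigma$-ideal $\mathcal I$ of null sets closed, in the manner of Hashimoto \cite{Hash}. Theorem \ref{main} shows that the continuous images of Lebesgue measure are then all central if and only if $\mathcal I$ satisfies an analogue of the rectangle theorem of Brodskii \cite{Brod} and Eggleston \cite{Egg}. Thus one may discard all countable sets, or all universally null sets, but not all sets of Hausdorff dimension zero. The last case gives another proof that $\mathcal Z\neq\mathcal V$, for which we claim no priority.

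The examples, and the necessity of the criterion, draw on the contrast between sequences and neighborhoods seen in Fabel's proof \cite{Fabel} that multiplication is discontinuous in the Hawaiian earring group. There an oscillation number stays bounded along each convergent sequence, but not on any neighborhood. This makes a doubly indexed set sequentially closed, while choosing one index after the other shows it is not closed in the product topology. Here the points of a dcpo are convergent sequences, and we count the terms lying outside a neighborhood of the limit. Finiteness of the count makes certain sets Scott open, and two successive choices of a closed set resemble the choices of the two indices. The shape of the dcpo goes back to Johnstone \cite{John} and to Zhao and Xi \cite{ZX}. Sufficiency of the criterion is proved by a separate, measure theoretic argument.

We do not characterize the central valuations on an arbitrary dcpo. Is there a rectangle condition which does so? Is every valuation on the Smyth powerdomain of the Sorgenfrey line central?

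\section{Main result and implications}

Every dcpo $P$ carries its Scott topology $\sigma(P)$. A subset of a product of two dcpos is Scott open if and only if all its sections are. In that case $x\mapsto W_x$ and $y\mapsto W^y$ take directed suprema to unions.

A \textbf{valuation} on a space $X$ is a monotone map $\mu$ from the open sets to $[0,1]$ which preserves directed unions and satisfies $\mu(\emptyset)=0$ and $\mu(U\cup V)+\mu(U\cap V)=\mu(U)+\mu(V)$. For lower semicontinuous $g\geq0$ put $\int g\,d\mu=\int_0^\infty\mu(\{g>r\})\,dr$. This integral is linear and preserves directed suprema, both in $g$ and in $\mu$ \cite{Jones}. By approximation with step functions, our definition of centrality agrees with that of \cite{JMZ}, where Scott continuous functions replace open sets.

The image of $\mu$ under a continuous map $f$ is the valuation $f_*\mu(U)=\mu(f^{-1}(U))$.

A valuation $\nu$ is \textbf{point-continuous} if, whenever $0\leq r<\nu(U)$, there is a finite set $E\subset U$ such that $\nu(V)>r$ for all open $V\supset E$.

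Lebesgue measure is denoted $\lambda$. For sets of reals the words compact, perfect and neighborhood refer to the Euclidean topology, and perfect sets are nonempty.

\begin{remark}\label{easy}
Let $\mathcal K$ be the dcpo of nonempty countable compact subsets of $[0,1]$ under reverse inclusion. The map $t\mapsto\{t\}$ from $[0,1]$ to $\mathcal K$ is continuous, and the image of $\lambda$ is central but not point-continuous.

\textup{(If $t_l\to t$, the sets $\{t\}\cup\{t_l:l\geq k\}$ form a chain with supremum $\{t\}$. So a Scott open set containing $\{t\}$ contains $\{t_l\}$ for large $l$. Centrality follows from the theorem of \cite{JMZ} on core-compact spaces. For open $B$ the set $\{C:C\subset B\}$ is Scott open by compactness, and has measure $\lambda(B)$. As in \cite{GJ}, each finite subset of $\mathcal K$ lies in such a set with $\lambda(B)<1/2$.)}
\end{remark}

Let $T=[0,1)$. By an \textbf{ideal} we mean a $\sigma$-ideal $\mathcal I$ of Lebesgue null subsets of $T$ which contains all countable sets.

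Let $T_{\mathcal I}$ denote $T$ with the following topology. A set $U$ is open if for each $t\in U$ there is $t'\in(t,1]$ with $[t,t')\setminus U\in\mathcal I$. This refines the Sorgenfrey topology.

List the open intervals in $T$ with rational endpoints as $J_1,J_2,\dots$. For $U$ open in $T_{\mathcal I}$ let $U^\circ=\bigcup\{J_i:J_i\setminus U\in\mathcal I\}$.

\begin{remark}\label{leb}
Each open $U\subset T_{\mathcal I}$ differs from $U^\circ$ by a null set. The union of any family of open sets of $T_{\mathcal I}$ is covered, up to a null set, by countably many of them. Hence $\lambda$ is a valuation on $T_{\mathcal I}$.

\textup{(Clearly $U^\circ\setminus U\in\mathcal I$. Given open sets $U_\alpha$, let $B=\bigcup U_\alpha^\circ$. Each point of $\bigcup U_\alpha\setminus B$ is the left endpoint of a component of $B$, so there are only countably many such points. Finally $B$ is the union of countably many $U_\alpha^\circ$.)}
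\end{remark}

An ideal $\mathcal I$ has the \textbf{rectangle property} if each compact $F\subset[0,1]\times T$ of positive planar measure contains a set $A\times K$ with $A$ compact, $\lambda(A)>0$ and $K\notin\mathcal I$.

\begin{remark}\label{transfer}
Suppose $\mathcal I$ has the rectangle property, $(\Omega,m)$ is a probability space, and $F\subset\Omega\times T$ is product measurable (using the Borel sets of $T$) with positive measure. Then $F\supset A\times K$ for some $A$ with $m(A)>0$ and some $K\notin\mathcal I$.

\textup{(Since $F$ involves only countably many measurable subsets of $\Omega$, we have $F=(\theta\times\mathrm{id})^{-1}(F')$ with $\theta:\Omega\to[0,1]$ measurable and $F'$ Borel. The law of $\theta$ is the image of $\lambda$ under a Borel map $\psi:[0,1]\to[0,1]$. The set $(\psi\times\mathrm{id})^{-1}(F')$ contains a compact set of positive measure, and hence a rectangle $A_0\times K$ as in the definition. By Lusin's theorem we may assume $\psi|A_0$ is continuous. Take $A=\theta^{-1}(\psi(A_0))$, and note $m(A)\geq\lambda(A_0)$.)}
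\end{remark}

\begin{remark}\label{egg}
An ideal which contains no perfect set has the rectangle property. Examples are the countable sets and the universally null sets.

\textup{(This is the theorem of \cite{Brod,Egg}, and we recall a proof. Let $F$ be compact with positive measure. By Lusin's theorem there are $c>0$ and a perfect $C\subset T$ on which $\lambda(F^t)>c$ and $t\mapsto1_{F^t}\in L^1$ is continuous. Fix a function $p$ which takes each value $0,1,2,\dots$ infinitely often, with $p(n)<n$ for $n\geq1$. Choose $t_0,t_1,\ldots\in C$ so that $0<|t_n-t_{p(n)}|<1/n$ and $\lambda(F^{t_{p(n)}}\setminus F^{t_n})<c2^{-n}$. Then $A=\bigcap F^{t_n}$ has measure at least $\lambda(F^{t_0})-c>0$. The closure $K$ of $\{t_n\}$ is perfect, and $A\times K\subset F$.)}
\end{remark}

A \textbf{gauge} is a nondecreasing function $h:(0,1]\to(0,\infty)$ with $h(0+)=0$. A set is \textbf{$h$-null} if it has covers by intervals of lengths $r_i$ with $\sum h(r_i)$ arbitrarily small.

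\begin{remark}\label{gauge}
If for some gauge $h$ the ideal $\mathcal I$ contains every Lebesgue null set which is $h$-null, then $\mathcal I$ fails the rectangle property. Taking $h(r)=1/\log(e/r)$, this applies to the sets of Hausdorff dimension zero.

\textup{(Choose integers $d_n\geq4^n$ with $h(1/d_n)\leq4^{-n}$. For $n\geq1$ and $0\leq j<d_n$ take independent events $E_{n,j}$ of probability $2^{-n-1}$. Let $F$ consist of the pairs $(\omega,t)$ with $\omega\notin E_{n,\lfloor d_nt\rfloor}$ for all $n$. Then $F$ has measure at least $1/2$. Suppose $A\times K\subset F$, where $A$ has probability $a>0$, and suppose $K$ meets $k_n$ of the intervals $[j/d_n,(j+1)/d_n)$. Then $a\leq(1-2^{-n-1})^{k_n}$, so $k_n\leq2^{n+1}\log(1/a)$. Thus $K$ is both null and $h$-null. Now apply Remark \ref{transfer}. Sets containing no rectangle of positive measure are classical, see \cite{EO}.)}
\end{remark}

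A valuation $\mu$ on a dcpo $P$ need not extend to a Borel measure, so we use the following standard substitute. Assume $\mu(P)=1$. By the Smiley--Horn--Tarski theorem \cite[Section IV-9]{CLD}, $\mu$ extends to a finitely additive measure on the algebra of sets $\mathcal R$ generated by $\sigma(P)$.

Let $\Omega$ be the \textbf{Stone space} of $\mathcal R$, and let $[R]\subset\Omega$ be the clopen set corresponding to $R\in\mathcal R$. By compactness there is a probability measure $m$, on the $\sigma$-algebra generated by the clopen sets, with $m([R])=\mu(R)$.

The rule $1_R\mapsto1_{[R]}$ extends to a linear order preserving isometry $g\mapsto\tilde g$ on the uniform limits of $\mathcal R$-simple functions. These include every Scott continuous $g:P\to[0,1]$, and for such $g$ we have $\int g\,d\mu=\int\tilde g\,dm$. If $g\geq r$ on $R$ then $\tilde g\geq r$ on $[R]$.

\begin{remark}\label{stone}
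If $G\subset\bigcup G_\alpha$, with all these sets Scott open in $P$, then countably many $[G_\alpha]$ cover $[G]$ up to an $m$-null set.

\textup{(The finite unions of the sets $G\cap G_\alpha$ form a directed family with union $G$, so their measures have supremum $\mu(G)$.)}
\end{remark}

\begin{remark}\label{version}
Let $D$ be a dcpo, let $f:T_{\mathcal I}\to D$ be continuous, let $W\subset P\times D$ be Scott open, and write $W^t=W^{f(t)}$. There are a product measurable $H\subset\Omega\times T$ and a Borel set $T_0\subset T$ of full measure such that $m(H^t\triangle[W^t])=0$ for all $t\in T_0$.

\textup{(Fix $n$. For each $t$ the set $M_t=\{s:\mu(W^t\cap W^s)>\mu(W^t)-2^{-n}\}$ is open in $T_{\mathcal I}$ and contains $t$. The sets $L_j=\{t:j2^{-n}\leq\mu(W^t)<(j+1)2^{-n}\}$ are measurable. If $s,t\in L_j$ and $s\in M_t$, then $\mu(W^s\triangle W^t)<3\cdot2^{-n}$. By Remark \ref{leb}, countably many $M_t$ with $t\in L_j$ cover almost all of $L_j$. Thus there are disjoint Borel sets $S_k$ covering almost all of $T$, and points $t_k$, with $\mu(W^s\triangle W^{t_k})<3\cdot2^{-n}$ for $s\in S_k$. Put $H_n=\bigcup_k[W^{t_k}]\times S_k$. By the Borel--Cantelli lemma $H=\liminf H_n$ is as required.)}
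\end{remark}

Next we attach a dcpo $Q=Q_{\mathcal I}$ to each ideal. Its elements are the triples $q=(t,N,C)$ with $t\in C\subset T$ and $N\subset\mathcal I$, subject to two conditions. Each neighborhood of $t$ contains all but finitely many points of $C$, and $C\setminus\{t\}$ is disjoint from every member of $N$.

Write $C_q$ for the countable set $C$. The triples with first entry $t$ form the \textbf{column} $Q_t$. Let $\hat t=(t,\mathcal I,\{t\})$. Order $Q$ by declaring
\[
(t,N,C)\leq(t,N',C')\ \text{ if }N\subset N'\text{ and }C\supset C',\qquad q\leq\hat s\ \text{ if }s\in C_q .
\]
Each $\hat t$ is maximal in $Q$ and is the top of $Q_t$, and $q\leq q'$ implies $C_{q'}\subset C_q$. It follows that $\leq$ is a partial order.

\begin{remark}\label{test}
$Q$ is a dcpo. A set $V\subset Q$ is Scott open if and only if
\begin{enumerate}
\item[(i)] $V\cap Q_t$ is Scott open in $Q_t$ for each $t$, and
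\item[(ii)] $\hat s\in V$ whenever $q\in V$ and $s\in C_q$.
\end{enumerate}

\textup{(A directed set containing some $\hat s$ has $\hat s$ as its largest element. Any other directed set $\{(t,N_i,C_i)\}$ lies in one column. Its supremum is $(t,\bigcup N_i,\bigcap C_i)$, both in $Q_t$ and in $Q$, since an upper bound $\hat s$ must have $s\in\bigcap C_i$.)}
\end{remark}

For an open neighborhood $B$ of $t$, the \textbf{escape number} of $q\in Q_t$ is the finite number $|C_q\setminus B|$. This is analogous to the oscillation number of \cite{Fabel}.

For Euclidean open $B\subset T$ and for $u\in\mathcal I$ define
\[
Z(B)=\{q:C_q\subset B\},\qquad X(u)=\{(t,N,C):t\notin u,\ u\in N\}.
\]
Note that $C_q\cap u=\emptyset$ for $q\in X(u)$, and that $\hat t\in X(u)$ if and only if $t\notin u$.

\begin{remark}\label{escape}
If $B$ is an open neighborhood of $t$ and $L\subset T$ is arbitrary, then $\{q\in Q_t:C_q\subset B\cup L\}$ is Scott open in $Q_t$. All sets $Z(B)$ and $X(u)$ are Scott open in $Q$.

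\textup{(Along a directed subset of $Q_t$ the escape number is finite and nonincreasing. So the sets $C_i\setminus B$ are eventually constant, and equal to $\bigcap C_i\setminus B$. This proves the first claim. The second follows from Remark \ref{test}.)}
\end{remark}

\begin{remark}\label{nu}
The map $t\mapsto\hat t$ from $T_{\mathcal I}$ to $Q$ is continuous. The image $\nu_{\mathcal I}$ of $\lambda$ under this map is not point-continuous.

\textup{(Let $V$ be Scott open with $\hat t\in V$. Since $\hat t$ is the directed supremum of the triples $(t,N,\{t\})$ with $N$ finite, one of these lies in $V$. Put $u=\bigcup N\in\mathcal I$. Suppose $t_l\to t$ with $t_l\notin u$ and $\hat t_l\notin V$. The triples $(t,N,\{t\}\cup\{t_l:l\geq k\})$ increase to $(t,N,\{t\})$, so one of them is in $V$. Then $\hat t_k\in V$, a contradiction. Thus $\hat s\in V$ for all $s\notin u$ near $t$. Finally $\nu_{\mathcal I}(Z(B))=\lambda(B)$, and each finite subset of $Q$ lies in some $Z(B)$ with $\lambda(B)<1/2$.)}
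\end{remark}

We can now state and prove the criterion.

\begin{theorem}\label{main}
For an ideal $\mathcal I$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal I$ has the rectangle property.
\item[(b)] For every dcpo $D$ and every continuous $f:T_{\mathcal I}\to D$, the valuation $f_*\lambda$ is central.
\item[(c)] The valuation $\nu_{\mathcal I}$ is central.
\end{enumerate}
These conditions hold if $\mathcal I$ contains no perfect set, and fail if $\mathcal I$ contains all sets of Hausdorff dimension zero.

Moreover the image of any Borel probability measure under a continuous map from the Sorgenfrey line to a dcpo is central, and the valuation $\overline\lambda$ of \cite{GJ} satisfies \eqref{fub} for all $P$, $\mu$ and $W$.
\end{theorem}

\begin{proof}
\emph{(a) implies (b).} Fix $f$, $P$, $\mu$ and $W$. After scaling we may assume $\mu(P)=1$. Write $W^t=W^{f(t)}$ and $U_x=f^{-1}(W_x)$, so that $x\in W^t$ if and only if $t\in U_x$. We must prove
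\begin{equation}\label{goal}
\int_T\mu(W^t)\,dt=\int_P\lambda(U_x)\,d\mu(x).
\end{equation}

The inequality $\leq$ holds for every ideal. To prove it, let $g_t(x)=\lambda(U_x\cap[0,t))$ for $t\geq0$. By Remark \ref{leb}, $g_t$ is Scott continuous. Put $\Phi(\omega,t)=\tilde g_t(\omega)$.

Since $0\leq g_{t'}-g_t\leq t'-t$ for $t<t'$, the function $\Phi$ is nondecreasing and $1$-Lipschitz in $t$, and hence is jointly measurable. Also $\Phi(\omega,0)=0$. Therefore
\[
\phi(\omega,t)=\limsup_{n\to\infty}\,n\bigl(\Phi(\omega,t+1/n)-\Phi(\omega,t)\bigr)
\]
is jointly measurable with values in $[0,1]$, and $\int_T\phi(\omega,t)\,dt=\tilde g_1(\omega)$ for each $\omega$.

Fix $t\in T$ and an integer $l\geq1$. The sets
\[
\{x:n\lambda(U_x\cap[t,t+1/n))>1-1/l\},\qquad n\geq l,
\]
are Scott open. They cover $W^t$, by the definition of $T_{\mathcal I}$. By Remark \ref{stone}, for almost every $\omega\in[W^t]$ there is $n\geq l$ with $n(\Phi(\omega,t+1/n)-\Phi(\omega,t))\geq1-1/l$.

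Since $l$ is arbitrary, $\phi(\omega,t)=1$ for almost every $\omega\in[W^t]$. Thus $\mu(W^t)\leq\int\phi(\omega,t)\,dm(\omega)$. Integrating in $t$ and using Tonelli's theorem, the left side of \eqref{goal} is at most $\int\tilde g_1\,dm$, which is the right side.

To prove the inequality $\geq$, take $H$ and $T_0$ from Remark \ref{version}, and fix $\eta>0$. Let
\[
F=(\Omega\times T_0)\setminus H,\qquad\Omega_i=\{\omega:\lambda(F_\omega\cap J_i)>0\}.
\]

Fix $i$. If $A_0\subset\Omega_i$ has positive measure then so does $F\cap(A_0\times J_i)$, and Remark \ref{transfer} applies to this set. By exhaustion there are finitely many rectangles $A_j\times K_j\subset F$, with $K_j\subset J_i$ and $K_j\notin\mathcal I$, such that $m(\Omega_i\setminus\bigcup A_j)<\eta2^{-i}$. Define the Scott open set
\[
G_i=\bigcap_j\ \bigcup_{t\in K_j}W^t ,
\]
with $G_i=P$ if no rectangles are needed.

For $t\in K_j$ the set $A_j$ misses $H^t$, and $t\in T_0$, so $A_j\cap[W^t]$ is null. By Remark \ref{stone}, $A_j\cap[G_i]$ is null. Hence
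\begin{equation}\label{one}
m([G_i]\cap\Omega_i)<\eta2^{-i}.
\end{equation}
On the other hand, if $J_i\setminus U_x\in\mathcal I$ then $U_x$ meets each $K_j$, because $K_j\notin\mathcal I$. Hence
\begin{equation}\label{two}
J_i\setminus U_x\in\mathcal I\quad\text{implies}\quad x\in G_i .
\end{equation}

Now let $\gamma_n(x)=\lambda\bigl(\bigcup\{J_i:i\leq n,\ x\in G_i\}\bigr)$. These functions are Scott continuous and $\mathcal R$-simple, and they increase with $n$. By \eqref{two} and Remark \ref{leb},
\[
\lambda(U_x)=\lambda(U_x^\circ)\leq\sup_n\gamma_n(x).
\]
We have $\tilde\gamma_n(\omega)=\lambda\bigl(\bigcup\{J_i:i\leq n,\ \omega\in[G_i]\}\bigr)$. By \eqref{one}, outside a set of measure less than $\eta$, the relation $\omega\in[G_i]$ implies $\omega\notin\Omega_i$ for every $i$. And $\omega\notin\Omega_i$ means that $H_\omega$ contains almost all of $J_i$. So outside this set $\tilde\gamma_n(\omega)\leq\lambda(H_\omega)$. Consequently
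\[
\int_P\lambda(U_x)\,d\mu\leq\sup_n\int\tilde\gamma_n\,dm\leq\eta+(m\times\lambda)(H)=\eta+\int_T\mu(W^t)\,dt .
\]
This proves \eqref{goal}.

\emph{(b) implies (c)} by Remark \ref{nu}.

\emph{(c) implies (a).} Suppose a compact set $F\subset[0,1]\times T$ of positive measure violates the rectangle property. We will construct a valuation $\mu$ on the complete lattice $P=\sigma(Q)$ such that \eqref{fub} fails for $\nu=\nu_{\mathcal I}$ and $W=\{(V,q):q\in V\}$. Both sections of $W$ are Scott open, and hence so is $W$.

Let $\mathcal A$ be the family of nonempty compact subsets of $[0,1]$ in which every nonempty relatively open set has positive measure. Each set of positive measure contains a member of $\mathcal A$.

A \textbf{portion} of $A\in\mathcal A$ is the closure of a nonempty set $A\cap J$, where $J\subset\mathbb R$ is an open interval with rational endpoints. There are countably many portions, each belongs to $\mathcal A$, and $A$ is one of them. Define
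\begin{align*}
B(A)&=\{t:A\cap F^t=\emptyset\},\\
b(A)&=\{t:F^t\text{ contains a portion of }A\}.
\end{align*}
The set $B(A)$ is Euclidean open, by compactness, and it grows as $A$ shrinks. The set $b(A)$ is a countable union of sets $\{t:O\subset F^t\}$ with $O$ compact and $\lambda(O)>0$. Thus $b(A)\in\mathcal I$ by the choice of $F$.

If $t\notin b(A)$ then the closed set $F^t$ is nowhere dense in $A$. So each portion of $A$ contains a portion which misses $F^t$. Repeating this, we obtain the following.
\begin{equation}\label{shrink}
\parbox{0.82\textwidth}{If $L\subset T\setminus b(A)$ is finite, each portion $O$ of $A$ contains a portion $O'$ of $A$ with $L\subset B(O')$.}
\end{equation}

Let $V_A\in P$ be the Scott interior of $\{q:C_q\cap b(A)=\emptyset\}$. It contains $X(u)$ whenever $b(A)\subset u\in\mathcal I$. It contains $Z(B(O))$ whenever $A\subset O\in\mathcal A$, since $B(O)$ then misses $b(A)$. In particular $\hat t\in V_A$ if and only if $t\notin b(A)$, and so $\nu_{\mathcal I}(V_A)=1$.

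Let $\mathcal U\subset P$ be Scott open. Say $A\in\mathcal A$ \textbf{forces} $\mathcal U$ if $V_{A'}\in\mathcal U$ for all $A'\in\mathcal A$ with $A'\subset A$. The main step is the following claim.
\begin{equation}\label{claim}
\text{If }V_A\in\mathcal U\text{ then some portion of }A\text{ forces }\mathcal U.
\end{equation}

To prove \eqref{claim}, suppose no portion of $A$ forces $\mathcal U$. For each portion $O$ choose $A_O\in\mathcal A$ with $A_O\subset O$ and $V_{A_O}\notin\mathcal U$. Put
\[
u=b(A)\cup\bigcup_Ob(A_O)\in\mathcal I .
\]
Call $V\in P$ \textbf{small} if $V\cup Z(B(O))\notin\mathcal U$ for every portion $O$ of $A$. Since $\mathcal U$ is Scott open, directed unions of small sets are small. The set $X(u)$ is small, since $X(u)\cup Z(B(O))\subset V_{A_O}$. We will enlarge $X(u)$, one column at a time, to show $V_A$ is small.

First suppose $V$ is small, $V'\supset V$ is Scott open, and $\emptyset\neq V'\setminus V\subset Q_t\cap V_A$ for some $t$. We show $V'$ is small. Note $t\notin b(A)$. Given a portion $O$, use \eqref{shrink} to choose a portion $O_1\subset O$ such that $t$ lies in $B=B(O_1)$. For finite $L\subset T\setminus b(A)$ put
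\[
Y_L=V\cup Z(B)\cup\{q\in V'\cap Q_t:C_q\subset B\cup L\}.
\]
The set $Y_L$ satisfies condition (i) of Remark \ref{test}, by Remark \ref{escape}. To check (ii), let $q\in V'\cap Q_t$ and $s\in C_q$. If $s\neq t$ then $\hat s\in V'\setminus Q_t\subset V$, and if $s=t$ then $\hat s\in Z(B)$. Thus $Y_L$ is Scott open.

Having chosen $O_1$ and then $L$, use \eqref{shrink} again to choose a portion $O_2\subset O_1$ with $L\subset B(O_2)$. Then $Y_L\subset V\cup Z(B(O_2))$, and hence $Y_L\notin\mathcal U$.

Each $q\in V'\setminus V$ has finite escape number from $B$, and $C_q$ misses $b(A)$. So $q\in Y_L$ for $L=C_q\setminus B$. Thus $V'\cup Z(B)$ is the directed union of the sets $Y_L$, and is not in $\mathcal U$. Since $B(O)\subset B$, we conclude $V'$ is small.

Next suppose $V$ is small, $V'\subset V_A$ is Scott open, and
\begin{equation}\label{tops}
\hat s\in V\quad\text{whenever }(t,N,C)\in V'\text{ and }s\in C\setminus\{t\}.
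\end{equation}
By Remark \ref{test}, the set $V\cup\bigcup_{t\in S}(V'\cap Q_t)$ is Scott open for each $S\subset T$. For finite $S$ it is small, by induction and the previous step. Taking a directed union shows $V\cup V'$ is small.

We apply this twice. Let
\[
X'=\{(t,N,C):t\notin b(A),\ u\in N\}.
\]
If $(t,N,C)\in X'$ and $s\in C\setminus\{t\}$ then $s\notin u$, so $\hat s\in X(u)\subset X'$. Hence $X'$ is Scott open by Remark \ref{test}, and $X'\subset V_A$. Moreover \eqref{tops} holds for $V=X(u)$ and $V'=X'$. Thus $X'$ is small.

Now $X'$ contains $\hat s$ for every $s\notin b(A)$, so \eqref{tops} holds for $V=X'$ and $V'=V_A$. Thus $V_A$ is small, and in particular $V_A\notin\mathcal U$. This proves \eqref{claim}.

Let $\|\mathcal U\|$ be the supremum, in the measure algebra of $[0,1]$, of the sets which force $\mathcal U$. This is monotone in $\mathcal U$, with $\|\emptyset\|=0$ and $\|P\|=1$.

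If $A$ forces $\mathcal U$ and $A'$ forces $\mathcal U'$, then each member of $\mathcal A$ inside $A\cap A'$ forces $\mathcal U\cap\mathcal U'$. Hence $\|\mathcal U\cap\mathcal U'\|=\|\mathcal U\|\wedge\|\mathcal U'\|$.

Suppose $A$ forces $\bigcup\mathcal U_\alpha$ but is not below $\bigvee\|\mathcal U_\alpha\|$. Choose $A'\in\mathcal A$ inside $A$ and disjoint from this supremum. Then $V_{A'}\in\mathcal U_\alpha$ for some $\alpha$. By \eqref{claim} a portion of $A'$ forces $\mathcal U_\alpha$, a contradiction. Hence $\|\bigcup\mathcal U_\alpha\|=\bigvee\|\mathcal U_\alpha\|$.

It follows that $\mu(\mathcal U)=\lambda(\|\mathcal U\|)$ is a valuation on $P$. We compare the two sides of \eqref{fub}.

For $r<1$ the Scott open set $\{V:\nu_{\mathcal I}(V)>r\}$ contains every $V_A$, and so is forced by $[0,1]$. Thus the left side of \eqref{fub} equals $1$.

Suppose $A$ forces $W^{\hat t}=\{V:\hat t\in V\}$. If $A\cap F^t$ contained some $A'\in\mathcal A$, then $t\in b(A')$ and $\hat t\notin V_{A'}$, which is impossible. So $A\cap F^t$ is null. Thus $\mu(W^{\hat t})\leq1-\lambda(F^t)$, and the right side of \eqref{fub} is
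\[
\int_T\mu(W^{\hat t})\,dt\leq1-(\lambda\times\lambda)(F)<1 .
\]
Hence $\nu_{\mathcal I}$ is not central, and (a), (b) and (c) are equivalent.

The assertions about particular ideals are Remarks \ref{egg} and \ref{gauge}.

Finally let $f$ be a continuous map from the Sorgenfrey line to a dcpo, and let $\rho$ be a Borel probability measure concentrated on an interval $[n,n+1)$. The quantile function
\[
\psi(t)=\inf\{r:\rho((-\infty,r])>t\},\qquad t\in T,
\]
is nondecreasing and right continuous, and it carries $\lambda$ to $\rho$. Hence $\psi$ is continuous from $T_{\mathcal I}$ to the Sorgenfrey line, where $\mathcal I$ is the ideal of countable sets. By (b), $f_*\rho=(f\psi)_*\lambda$ is central.

Both sides of \eqref{fub} are countably additive in $\nu$, so \eqref{fub} holds for the image under $f$ of any locally finite Borel measure. The unbounded valuation $\overline\lambda$ is such an image: $f$ is the map $t\mapsto\{t\}$ into the Smyth powerdomain of the Sorgenfrey line, which is continuous for the Scott topology by \cite{GJ}.
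\end{proof}

\end{document}
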